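# The Longest Radiative Lifetime of Excitons in Finite Arrays of Identical Atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

An electronic excitation shared by $N$ atoms can live much longer than that of a single atom. We determine how much longer for identical atoms in free space with transition wave number $k$ and minimal distance $a$. For every even $N$, the smallest damping rate over all three-dimensional geometries and dipole orientations is of exact order $(ka)^{2N-2}$ as $ka\to0$. This is the square of the suppression in a ring. It is reached by an eigenmode of a straight aperiodic chain with the full retarded dipole-dipole interaction, without shifting any atomic frequency. We also treat a fixed small $ka$ and arbitrarily many atoms. For every $\epsilon>0$ and large $N$ we construct chains with damping rates below $(C_\epsilon ka)^{(2-\epsilon)N}$, in units of the single-atom rate, and we show that no planar array goes below $(c\,ka)^{2N-2}$.

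**Keywords:** Excitons, Dark States, Subradiance, Atomic Chains, Dipole-Dipole Interactions

## 1 Introduction

Atoms trapped at subwavelength distances exchange electronic excitations and radiate collectively, a regime now accessible in ordered arrays (Douglas et al., 2026). Zoubi and Ritsch (2013) described these excitations as excitons and calculated how their damping depends on geometry, polarization and lattice constant. In infinite chains and planes, excitons beyond the light line are metastable. In a short chain the antisymmetric modes are dark, provided the chain is replaced by a single collective dipole. A finite array still radiates through its higher multipoles, so the question remains how dark an exciton of $N$ atoms can be.

In a uniform subwavelength chain the smallest rate typically falls as $N^{-3}$ (Asenjo-Garcia et al., 2017; Zhang and Mølmer, 2019), with higher powers at special periods (Kornovan et al., 2020; Zhang and Mølmer, 2020). In a ring it falls exponentially (Asenjo-Garcia et al., 2017; Moreno-Cardoner et al., 2019; Piovella, 2025), and for even $N$ and dipoles normal to the ring it is of order $(ka)^N$. Numerical searches over small ensembles with a small minimal distance favor straight chains with unequal spacings, whose rates appear to fall exponentially (Schäfer et al., 2017; Volkov et al., 2023).

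The closest analytical result is that of Makarov and Yudson (2020). They obtained the order $(ka)^{2N-2}$ in an ensemble much smaller than the wavelength by adjusting each transition frequency separately, which turns a chosen dark superposition into an eigenstate. For identical atoms this freedom is absent, since the same positions fix both the eigenmodes and their radiation. We know of no earlier proof that identical atoms reach this order, or that no three-dimensional arrangement exceeds it.

Here we prove the first statement for every even $N$ and the second for every $N$. We then extend the construction to chains of arbitrary length, including chains much longer than the wavelength.

Section 2 defines the model and states the results. Section 3 derives the lower limits on the damping rate. Section 4 constructs chains of optimal order, and Section 5 treats large $N$ at fixed minimal distance. Section 6 concludes.

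## 2 Excitons in a Finite Atomic Array

### 2.1 Energy Transfer and Collective Damping

We consider two-level atoms at fixed positions $\mathbf r_j$, with $|\mathbf r_j-\mathbf r_l|\ge a$ for $j\ne l$. Their unit dipoles $\mathbf e_j$ may be complex, and the single-atom damping rate is $\Gamma_A$. In the Born–Markov approximation a single excitation evolves under the $N\times N$ matrix $H=J-i\Gamma/2$, where $J$ is Hermitian and

$$
v^\dagger\Gamma v=\frac{3\Gamma_A}{8\pi}\int|\mathbf f_\perp|^2\,d\Omega,\qquad
\mathbf f(\hat{\mathbf k})=\sum_j v_j\,\mathbf e_j\,e^{-ik\hat{\mathbf k}\cdot\mathbf r_j}.\tag{1}
$$

Here $\mathbf f_\perp$ is the component transverse to the emission direction $\hat{\mathbf k}$. For a straight chain with parallel real dipoles at an angle $\theta$ to its axis, $J_{jj}=0$ and

$$
J_{jl}=\frac{3\Gamma_A}{4}\left[(1-3\cos^2\theta)\frac{\cos x+x\sin x}{x^3}-\sin^2\theta\,\frac{\cos x}{x}\right],\qquad x=k|\mathbf r_j-\mathbf r_l|.\tag{2}
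$$

We keep all pairs and all retardation terms. An exciton is a normalized eigenvector $v$ of $H$. Its eigenvalue has imaginary part $-\gamma/2$, where $\gamma=v^\dagger\Gamma v$ is its damping rate.

### 2.2 The Optimal Damping Rate

Let $\gamma_N$ be the infimum of $\gamma$ over all excitons, all admissible positions and all dipoles. Let $\gamma_N^{\rm pl}$ be the infimum over planar arrays, and $\gamma_N^{\rm ch}$ that over straight chains with parallel real dipoles. Then $\gamma_N\le\gamma_N^{\rm pl}\le\gamma_N^{\rm ch}$. All three are nonincreasing in $N$, because an added atom can be placed arbitrarily far away.

We prove the following statements for $N\ge2$ and $ka\le1$.

**(I)** In three dimensions,

$$
\gamma_N\ge\frac{\Gamma_A}{32N(N+1)^2}\left(\frac{ka}{20N}\right)^{2N-2}.\tag{3}
$$

**(II)** For each even $N$ there is a constant $C_N$ such that, for all sufficiently small $ka$,

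$$
\gamma_N^{\rm ch}\le C_N\Gamma_A(ka)^{2N-2}.\tag{4}
$$

**(III)** There is an absolute constant $c>0$ such that

$$
\gamma_N^{\rm pl}\ge\Gamma_A(c\,ka)^{2N-2}.\tag{5}
$$

**(IV)** Fix an angle $\theta$ and an even integer $m\ge6$. There is a constant $C_*=C_*(m,\theta)$ such that, for $C_*ka\le1$ and every $N\ge m$, chains with this angle give

$$
\gamma_N^{\rm ch}\le N^2\Gamma_A(C_*ka)^{2(1-2/m)N-2m}.\tag{6}
$$

Statements (I) and (II) fix the optimal power of $ka$ for even $N$. Statements (III) and (IV), with $m$ taken large, fix it when the atom number is increased first:

$$
\lim_{ka\to0}\ \liminf_{N\to\infty}\frac{\ln(\Gamma_A/\gamma_N^{\rm pl})}{N\ln(1/ka)}=2.\tag{7}
$$

The same holds with the upper limit in $N$, and for $\gamma_N^{\rm ch}$. For the ring the corresponding value is $1$.

## 3 Lower Limits on the Radiative Decay

Both limits are derived for $v^\dagger\Gamma v$ with an arbitrary unit vector $v$. They therefore also hold in the presence of arbitrary frequency shifts.

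### 3.1 Three-Dimensional Arrays

The idea is to remove the atoms from the far field one at a time, using a derivative tangent to the sphere of emission directions. Introduce a stereographic coordinate $w$ and an operator $Z$ by

$$
\hat{\mathbf k}=\frac{(2\,{\rm Re}\,w,\ 2\,{\rm Im}\,w,\ 1-|w|^2)}{1+|w|^2},\qquad
Z=(1+|w|^2)^2\frac{\partial}{\partial\bar w}.
$$

Direct differentiation gives

$$
Z\hat{\mathbf k}=\boldsymbol\eta=\big(1-w^2,\ i(1+w^2),\ -2w\big),\qquad
Z\boldsymbol\eta=0,\qquad \boldsymbol\eta\cdot\hat{\mathbf k}=0.
$$

Label the atoms so that $|v_1|^2\ge1/N$, and put atom 1 at the origin. The scalar $\varphi=\boldsymbol\eta\cdot\mathbf f$ depends only on $\mathbf f_\perp$. The operators $Z+ik\boldsymbol\eta\cdot\mathbf r_j$ commute with each other, and the $j$th one annihilates the term of atom $j$ in $\varphi$. Hence

$$
\prod_{j>1}(Z+ik\boldsymbol\eta\cdot\mathbf r_j)\,\varphi
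=v_1(\boldsymbol\eta\cdot\mathbf e_1)\prod_{j>1}ik\boldsymbol\eta\cdot\mathbf r_j\equiv\Pi(w),\tag{8}
$$

and $\Pi$ is a polynomial in $w$.

Multiply Eq. (8) by $\hat k_z^N$ and integrate over the hemisphere $|w|\le1$. The right side gives $2\pi\Pi(0)/(N+1)$. On the left we integrate by parts. Since $d\Omega=4\,d^2w/(1+|w|^2)^2$, this replaces $Z$ by $-Z$. There are no boundary terms, because $\hat k_z^N$ vanishes to order $N$ at the equator.

On the hemisphere we have $|Z^p\hat k_z^N|\le(2N)^p$, $|\boldsymbol\eta\cdot\mathbf r_j|\le2r_j$ and $|\boldsymbol\eta|\le2\sqrt2$. The Cauchy–Schwarz inequality then gives

$$
\frac{2\pi|\Pi(0)|}{N+1}\le4\sqrt\pi\,\|\mathbf f_\perp\|_{L^2}\prod_{j>1}2(N+kr_j).\tag{9}
$$

It remains to choose the axes. We have $|\boldsymbol\eta(0)\cdot\mathbf r_j|=r_j\sin\vartheta_j$, where $\vartheta_j$ is the polar angle of atom $j$. For uniformly random axes, $|\boldsymbol\eta(0)\cdot\mathbf e_1|^2$ has mean $2/3$ and never exceeds $2$. It is therefore at least $1/3$ with probability at least $1/5$.

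The nonnegative quantity $-\sum_{j>1}\ln\sin\vartheta_j$ has mean $(N-1)(1-\ln2)$. Its conditional mean on the above event is at most five times larger, and $5(1-\ln2)<\ln5$. Some choice of axes thus gives

$$
|\Pi(0)|\ge\frac1{\sqrt{3N}}\prod_{j>1}\frac{kr_j}{5}.
$$

With Eqs. (1) and (9) this yields

$$
v^\dagger\Gamma v\ge\frac{\Gamma_A}{32N(N+1)^2}\prod_{j>1}\left[\frac{kr_j}{10(N+kr_j)}\right]^2 .
$$

Since $r_j\ge a$ and $ka\le1$, statement (I) follows. No assumption on the size of the array was needed.

### 3.2 Planar Arrays

In a plane the factor $N^{-2N}$ can be removed. We use the Turán–Nazarov inequality, following its use for clustered Fourier nodes on a line by Batenkov and Goldman (2021). It states that, for $g(q)=\sum_{j=1}^Nc_je^{i\lambda_jq}$ with real $\lambda_j$, an interval $I$, and a subset $S\subset I$ of positive measure,

$$
\sup_I|g|\le\left(C_0|I|/|S|\right)^{N-1}\sup_S|g|,\tag{10}
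$$

where $C_0$ is an absolute constant (Nazarov, 1994).

For atoms in the plane $z=0$, the function $\mathbf f$ depends only on $\mathbf q=k\hat{\mathbf k}_\parallel$ and extends to all real $\mathbf q$. The average of $|\mathbf f_\perp|^2$ over the two signs of $\hat k_z$ is at least

$$
\hat k_z^2|\mathbf f_\parallel|^2+\hat k_\parallel^2|f_z|^2 .
$$

For $k/2\le q\le3k/4$ this is at least $|\mathbf f|^2/4$. Let $A(\phi)$ be the mean of $|\mathbf f|^2$ over this range of $q$ at azimuth $\phi$. Then, with an absolute $c_1>0$,

$$
v^\dagger\Gamma v\ge c_1\Gamma_A\int_0^{2\pi}A(\phi)\,d\phi.\tag{11}
$$

On each ray, $|\mathbf f|^2\le2A(\phi)$ on a set of length at least $k/8$. Applying Eq. (10) to the three components gives, for any $Q\ge k$,

$$
|\mathbf f(q,\phi)|^2\le6A(\phi)\,(8C_0Q/k)^{2N-2},\qquad0\le q\le Q.\tag{12}
$$

For large $Q$ the atoms are resolved, by the standard argument of Ingham (1936). Fix a smooth probability density $\omega$ supported in the unit disc. Its Fourier transform decays faster than the inverse cube of its argument. In a plane, $\sum_{l\ne j}|\mathbf r_j-\mathbf r_l|^{-3}$ is at most a constant times $a^{-3}$. For $Q=Q_0/a$ with a large absolute $Q_0$, the terms with $j\neq l$ in the following integral therefore sum to at most $1/2$ in modulus, and

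$$
\int|\mathbf f(Q\mathbf q)|^2\,\omega(\mathbf q)\,d^2q\ge\frac12 .
$$

Inserting Eq. (12) and using Eq. (11) proves (III).

## 4 Dark Excitons in Aperiodic Atomic Chains

### 4.1 Vanishing Multipole Moments

Consider a chain of length $L$ with atomic coordinates $x_j$. Suppose that a real unit vector $v$ satisfies

$$
Jv=Ev,\qquad \sum_jv_jx_j^p=0\quad(0\le p<M).\tag{13}
$$

Taylor expansion about the center of the chain gives $|\mathbf f|\le\sqrt N(kL/2)^M/M!$, which bounds $v^\dagger\Gamma v$ through Eq. (1).

The vector $v$ need not be an eigenvector of $H$. We pass to a true exciton using the trace that defines the delay time in scattering theory (Smith, 1960). By (I), $H$ has no real eigenvalue, so $\mathcal G=(E-H)^{-1}$ exists. From $v=\frac i2\mathcal G\Gamma v$ we obtain

$$
4\le (v^\dagger\Gamma v)\,{\rm Tr}(\mathcal G\Gamma\mathcal G^\dagger).
$$

Moreover $\mathcal G\Gamma\mathcal G^\dagger=i(\mathcal G-\mathcal G^\dagger)$. In terms of the eigenvalues $E_\beta-i\gamma_\beta/2$ of $H$,

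$$
{\rm Tr}(\mathcal G\Gamma\mathcal G^\dagger)=\sum_\beta\frac{\gamma_\beta}{(E-E_\beta)^2+\gamma_\beta^2/4}\le\frac{4N}{\min_\beta\gamma_\beta}.
$$

Equation (13) therefore implies an exciton with

$$
\gamma\le N\,v^\dagger\Gamma v\le N^2\Gamma_A\left[\frac{(kL/2)^M}{M!}\right]^2.\tag{14}
$$

The moment conditions can be built in from the start. Let $R$ be a real rational function whose only poles are simple ones at the $x_j$, and set

$$
v_j={\rm Res}_{x_j}R.\tag{15}
$$

If $R=O(x^{-M-1})$ at infinity, the first $M$ moments vanish by the residue theorem. The task is to choose the positions so that this vector is an eigenvector of $J$.

From now on the coordinates are in units of $2a$, so spacings of at least $1/2$ are admissible, and we put $\kappa=2ka$. Up to a constant factor, which we absorb in $E$, Eq. (2) is a function $K_\kappa(r)$ of the distance. For a fixed angle with $\cos^2\theta\ne1/3$,

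$$
K_\kappa(r)=\frac{\cos\kappa r+\kappa r\sin\kappa r}{r^3}-\frac{\kappa^2\sin^2\theta}{1-3\cos^2\theta}\,\frac{\cos\kappa r}{r}.\tag{16}
$$

At the magic angle, $\cos^2\theta=1/3$, we have $K_\kappa(r)=\cos(\kappa r)/r$. For any fixed angle the limit $\kappa\to0$ is thus $K(r)=r^{-\alpha}$, with $\alpha=3$ or $1$.

We also use angles close to the magic one, $1-3\cos^2\theta=2\mu\kappa^2/3$, for which

$$
K_\kappa(r)=\mu\,\frac{\cos\kappa r+\kappa r\sin\kappa r}{r^3}-\Big(1+\frac{\mu\kappa^2}{3}\Big)\frac{\cos\kappa r}{r}.\tag{17}
$$

The limit is now $K(r)=\mu/r^3-1/r$. The same symbol $K$ will denote the matrix of these couplings, with zero diagonal. We call a solution of a square system of equations *regular* if its Jacobian is invertible.

### 4.2 Two Kinds of Trimers

Our chains consist of dimers, with a trimer at each end. The atoms of a trimer have local coordinates $\xi=-s,t,s$.

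A trimer of **type A** has $R=1/[(\xi^2-s^2)(\xi-t)]$, with residues

$$
u^A=\left(\frac1{2s(s+t)},\ -\frac1{s^2-t^2},\ \frac1{2s(s-t)}\right).
$$

Take $K(r)=\mu/r^3-1/r$ and $E=3/7$. At $(s,t,\mu)=(1,0,4/7)$ we have $K(1)=K(2)=-3/7$, so $(K-E)u^A=0$. Using $K'(1)=-5/7$ and $K'(2)=1/7$, the derivatives of $(K-E)u^A$ with respect to $s$, $t$ and $\mu$ are

$$
\tfrac17(6,-5,6),\qquad\tfrac57(1,0,-1),\qquad\tfrac1{16}(-15,16,-15).
$$

These vectors are linearly independent, so the solution is regular.

A trimer of **type B** has $R=(\xi-t-\zeta)/[(\xi^2-s^2)(\xi-t)]$, with residues

$$
u^B=\frac{(-1,0,1)}{2s}-\zeta u^A .
$$

Take $K(r)=r^{-\alpha}$ and $E=-K(2)$. Then $(K-E)u^B=0$ at $(s,t,\zeta)=(1,0,0)$. The derivatives with respect to $s$, $t$ and $\zeta$ are

$$
K'(2)\,(1,0,-1),\qquad -K'(1)\,(0,1,0),\qquad[K(1)-K(2)]\,(1,-1,1).
$$

This solution is also regular. Type B gives up one vanishing moment, but it needs no adjustment of the dipole angle.

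### 4.3 A Chain of Dimers between Two Trimers

Place clusters $b=0,\dots,n+1$ at the points $Y_b/\delta$, where $\delta>0$ is small and

$$
-1=Y_0<Y_1<\dots<Y_{n+1}=1 .
$$

The two outer clusters are trimers of the same type, with $K$ and $E$ as above. The $n\ge0$ inner clusters are dimers of lengths $s_b$, with $R_b=1/(\xi^2-s_b^2/4)$.

Each cluster function decays as $\xi^{-\nu_b}$, where $\nu_b=3$ for type A and $\nu_b=2$ otherwise. Put $\nu=\sum_b\nu_b$ and

$$
R(x)=\prod_bR_b(x-Y_b/\delta),\qquad
G_b(X)=\prod_{c\ne b}\delta^{-\nu_c}R_c\!\left(\frac{X-Y_c}{\delta}\right).
$$

Near $X=Y_b$ the function $G_b$ is analytic in all parameters, including $\delta$ at zero, where it equals $\prod_{c\neq b}(X-Y_c)^{-\nu_c}$. If $u_j$ are the residues of $R_b$, the amplitudes (15) in cluster $b$ are

$$
v_j=\delta^{\nu-\nu_b}G_b(Y_b)\,u_jg_j,\qquad g_j=\frac{G_b(Y_b+\delta\xi_j)}{G_b(Y_b)} .
$$

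The field of another cluster $c$ at atom $j$ is

$$
\sum_{l\in c}K(|x_l-x_j|)\,v_l=\frac1{2\pi i}\oint K\big(\pm(x-x_j)\big)R(x)\,dx,
$$

where the sign is that of $Y_c-Y_b$. In the variable $X=\delta x$ we can use a fixed small circle around $Y_c$. There $R$ supplies a factor $\delta^\nu$, the kernel supplies at least one factor $\delta$, and $dx=dX/\delta$. The field is therefore $\delta^\nu$ times an analytic function.

Dividing the rows of $(K-E)v=0$ in cluster $b$ by $\delta^{\nu-\nu_b}G_b(Y_b)$ gives

$$
\sum_{l\in b}(K-E)_{jl}\,u_lg_l=O(\delta^2),\tag{18}
$$

where the right side is $\delta^2$ times an analytic function.

For a trimer, Eq. (18) at $\delta=0$ is the equation solved in Subsection 4.2. For a dimer we have $u_\pm=\pm1/s_b$, and the difference and the sum of its two rows have the left sides

$$
[K(s_b)+E]\,\frac{g_++g_-}{s_b},\qquad[K(s_b)-E]\,\frac{g_+-g_-}{s_b}.
$$

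We divide the second equation by $\delta$. The system remains analytic, and at $\delta=0$ the dimer equations become

$$
K(s_b)+E=0,\qquad[K(s_b)-E]\sum_{c\ne b}\frac{\nu_c}{Y_b-Y_c}=0.\tag{19}
$$

The first equation has the simple root $s_b=1$ for type A and $s_b=2$ for type B. Since $E\ne0$, the second states that the inner $Y_b$ form a critical point of

$$
U=-\sum_{b<c}\nu_b\nu_c\ln(Y_c-Y_b).
$$

This function diverges when neighbors meet. For displacements $h_b$ with $h_0=h_{n+1}=0$, its Hessian form is

$$
\sum_{b<c}\nu_b\nu_c\frac{(h_b-h_c)^2}{(Y_b-Y_c)^2},
$$

which is positive definite. Hence $U$ has a unique minimum, and this minimum is nondegenerate and mirror symmetric. It is Stieltjes' electrostatic problem, solved by the zeros of the Jacobi polynomial $P_n^{(2,2)}$ for type A and $P_n^{(1,1)}$ for type B (Szegő, 1975). The dimers thus sit at the nodes of a Gaussian quadrature, which is why each of them cancels two moments.

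Order the unknowns as trimer parameters, dimer lengths and dimer centers. At $\delta=0$ the Jacobian is then block triangular, and we have shown that each diagonal block is invertible.

### 4.4 Chains of Optimal Order

For even $N=2n+6\ge6$ we use type A. Both trimers share the parameter $\mu$, so we restrict the chain to be mirror symmetric. Then $R$ is even, and both $v$ and $(K-E)v$ are odd under reflection.

There remain $N/2$ equations and $N/2$ unknowns. The unknowns are $(s,t,\mu)$ for the right trimer, $(s_b,Y_b)$ for each dimer with $Y_b>0$, and the length of the central dimer if there is one. The sum equation of a central dimer holds identically. The Hessian of $U$ remains positive on symmetric displacements, so the solution at $\delta=0$ is regular.

The implicit function theorem gives a regular solution for some small $\delta>0$, which we now fix. A second application replaces $K$ by the retarded kernel (17) for all sufficiently small $\kappa$. All spacings exceed $1/2$, and the physical length $L$ is at most an $N$-dependent constant times $a$. Since $R=1/\prod_j(x-x_j)$, Eq. (13) holds with $M=N-1$, and Eq. (14) gives Eq. (4).

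For $N=2$ the antisymmetric state has $M=1$. For $N=4$, take $\theta=\pi/2$ and spacings $(1,t,1)$. The residues of $1/\prod_j(x-x_j)$ are proportional to $(-1,\varrho,-\varrho,1)$, with $\varrho=1+2/t$. They form an eigenvector exactly when

$$
\varrho\,[\varrho K_\kappa(1)-\varrho K_\kappa(1+t)+K_\kappa(2+t)]-K_\kappa(1)-\varrho K_\kappa(t)+K_\kappa(1+t)=0 .
$$

For $\kappa=0$ the left side is negative at $t=1/2$ and positive at $t=1$. These signs persist for small $\kappa$, so there is an admissible root, with $M=3$. This completes the proof of (II).

## 5 Long Chains at a Fixed Minimal Distance

The allowed range of $ka$ in Section 4 depends on $N$. To remove this dependence we join many cells of fixed size. In this section $C$ denotes constants that depend only on $m$ and $\theta$.

### 5.1 Cells and their Positions

A cell is a chain from Subsection 4.3 with type B trimers and $m=2n+6$ atoms. No symmetry is imposed. Its $m$ parameters are $(s,t,\zeta)$ for each trimer and the length and center of each dimer. For a small fixed $\delta$, the $m$ equations $(K-E)v=0$ have a regular solution.

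By the inverse function theorem, nearby cells can be labelled continuously by their residual $\mathbf w=(K-E)v$ in a closed ball $|\mathbf w|\le\eta$. We choose $\eta>0$ so that all these cells are admissible. The rational function of a cell has $m$ denominator roots and two numerator roots, all within some distance $W\ge1$ of its center. It decays with the power $\nu=m-2\ge4$.

Take $B$ cells and a length $\Lambda\ge10W$, and set $D=(2B+1)\Lambda$. We center the cells at $y_b=\sqrt{\Lambda D}\,h_b$, where $h_b$ are now the zeros of the Hermite polynomial of degree $B$. These zeros have modulus below $\sqrt{2B+1}$ and gaps above $\pi/\sqrt{2B+1}$, and they obey $\sum_{c\ne b}(h_b-h_c)^{-1}=h_b$ (Szegő, 1975). Therefore

$$
|y_b|<D,\qquad y_{b+1}-y_b>\pi\Lambda,\qquad\Big|\sum_{c\ne b}\frac1{y_b-y_c}\Big|<\frac1\Lambda.\tag{20}
$$

Let $R_b(z)$ now be the function of cell $b$, translated to $y_b$. Put $R=\prod_bR_b$ and $G_b=R/R_b$, and define $v$ by Eq. (15). The following estimates hold for every choice of the cell labels $\mathbf w_b$.

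A cell has $m+2\le2\nu$ linear factors. For $|z-y_c|\ge\Lambda/2$ this gives

$$
\left|\frac{R_c'}{R_c}+\frac{\nu}{z-y_c}\right|\le\frac{3\nu W}{|z-y_c|^2}.\tag{21}
$$

Suppose that $|z-y_b|\le300\Lambda$ and that $|z-y_c|\ge\Lambda/2$ for all $c\ne b$. By the gap bound, $\sum_{c\ne b}|z-y_c|^{-2}\le C/\Lambda^2$. By the Cauchy–Schwarz inequality, $\sum_{c\ne b}(z-y_c)^{-1}$ then differs from its value at $y_b$ by at most $C/\Lambda$. Equations (20) and (21) give

$$
|G_b'(z)/G_b(z)|\le C/\Lambda.\tag{22}
$$

In particular $G_b(x_j)/G_b(y_b)=1+O(1/\Lambda)$ within cell $b$, uniformly in $B$.

### 5.2 The Field of the Other Cells

The amplitudes vary exponentially along the chain, so the field of distant cells cannot be estimated term by term. We use a contour integral, which retains their cancellation.

Let atom $j$ belong to cell $b$, and assume $y_b\ge0$. The other case is the mirror image. For $x_0=y_b\pm\Lambda$, the two rays $z=x_0+\rho e^{i\pi/4}$ and $z=x_0+\rho e^{-i\pi/4}$, with $\rho\ge0$, cut the disc $|z|<16D$ into a left and a right part.

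The field of the cells to the right is the integral of $K_\kappa(z-x_j)R(z)/2\pi i$ around the right part for $x_0=y_b+\Lambda$. The field of the cells to the left is the integral of $K_\kappa(x_j-z)R(z)/2\pi i$ around the left part for $x_0=y_b-\Lambda$. Neither contour encloses $x_j$.

We first estimate $R$ on the upper ray. The lower ray follows by conjugation. The ray stays at least $\Lambda/\sqrt2$ away from all centers. On its initial part, where $\tau={\rm Im}\,z\le204\Lambda$, Eqs. (21) and (22) give $|R(z)|\le C|R(x_0)|$.

For $\tau\ge204\Lambda$ define $F(z)=\sum_c(z-y_c)^{-1}$. Then ${\rm Im}\,F<0$ and

$$
|F'|\le\sum_c|z-y_c|^{-2}\le|F|/\tau .\tag{23}
$$

The Hermite differential equation is equivalent to

$$
F+\frac{2B}{\Lambda D\,F}=\frac{2z}{\Lambda D}-\frac{F'}{F}.\tag{24}
$$

Inside the disc the right side has modulus at most $33/\Lambda$, while $2B/(\Lambda D)\ge2/(3\Lambda^2)$. Hence $|F|\ge1/(51\Lambda)$, and so $2/\tau\le|F|/2$.

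Since ${\rm Re}\,z\ge0$ on this part of the ray, the real part of Eq. (24) gives ${\rm Re}\,F\ge-1/\tau$. It follows that

$$
{\rm Re}\,(e^{i\pi/4}F)\ge\frac{|F|-2/\tau}{\sqrt2}\ge\frac{|F|}{2\sqrt2}.
$$

Together with Eqs. (21) and (23), this yields

$$
\frac{d}{d\rho}\ln|R|\le-\nu|F|\left(\frac1{2\sqrt2}-\frac{3W}{\tau}\right)\le-\frac1{40\Lambda}.
$$

Everywhere on the rays inside the disc we therefore have

$$
|R(z)|\le C|R(x_0)|\,e^{-\rho/(40\Lambda)}.\tag{25}
$$

We next estimate $R$ on the circle $|z|=16D$. At distances of at least $\Lambda$ from $y_c$, the quantity $|R_c(z)||z-y_c|^\nu$ lies between $(9/10)^{2\nu}$ and $(10/9)^{2\nu}$. Since $|x_0-y_c|\le3D$ and $|z-y_c|\ge15D$,

$$
\left|\frac{R(z)}{R(x_0)}\right|\le\left[\frac{(10/9)^4}{5}\right]^{\nu B}\le e^{-\nu B}.\tag{26}
$$

The kernel obeys $|K_\kappa(z)|\le C|z|^{-\alpha}e^{2\kappa|z|}$. We assume $\kappa\le1/(1000\Lambda)$. On the rays $\Lambda/2\le|z-x_j|\le\rho+2\Lambda$, and on the circle $14D\le|z-x_j|\le18D$. The decay in Eqs. (25) and (26) then dominates the growth of the kernel, and each contour integral is at most $C|R(x_0)|$. Using Eq. (22) between $y_b$ and $x_0$, we obtain

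$$
\Big|\sum_{l\notin b}K_\kappa(|x_j-x_l|)\,v_l\Big|\le C\Lambda^{-\nu}|G_b(y_b)|.\tag{27}
$$

### 5.3 The Exciton of the Whole Chain

Divide the rows of $(K_\kappa-E)v=0$ in cell $b$ by $G_b(y_b)$. Within a cell, $K_\kappa-K=O(\kappa^2)$. By Eqs. (22) and (27), the equations take the form

$$
\mathbf w_b+\boldsymbol\varepsilon_b(\mathbf w_1,\dots,\mathbf w_B)=0,\qquad|\boldsymbol\varepsilon_b|\le C/\Lambda,
$$

where the $\boldsymbol\varepsilon_b$ are continuous and $C$ is independent of $B$.

Fix $\Lambda$ so large that $C/\Lambda\le\eta$. The map $(\mathbf w_b)\mapsto(-\boldsymbol\varepsilon_b)$ sends the product of the $B$ closed balls into itself. Brouwer's theorem gives a fixed point, at which $v$ is an exact eigenvector of the retarded $J$.

This chain has $mB$ atoms and $M=\nu B-1\ge3B$ vanishing moments. Its physical length is $L\le14\Lambda Ba$. Equation (14) and $M!\ge(M/e)^M$ give an exciton with

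$$
\gamma\le(mB)^2\,\Gamma_A\,(7\Lambda ka)^{2M}.
$$

For general $N\ge m$ we take $B=\lfloor N/m\rfloor$ and place the remaining atoms far away on the same line. Then $M\ge(1-2/m)N-m$. The choice $C_*=2000\Lambda$ ensures the condition on $\kappa$ and proves (IV).

## 6 Conclusions

For even $N$ and small $ka$, the longest exciton lifetime of $N$ identical atoms is of order $\Gamma_A^{-1}(ka)^{-(2N-2)}$. A straight chain reaches this order through its positions and one common dipole angle. Neither a third dimension, nor individually oriented dipoles, nor local frequency shifts can improve the power. At a fixed small distance and large $N$, aperiodic chains come arbitrarily close to twice the lifetime exponent of a ring, which is the limit for all planar arrays. Cells of six atoms already give the power $4N/3$ instead of $N$.

Two questions remain open. For odd $N$, statement (I) and monotonicity place the optimal power between $2N-4$ and $2N-2$. For nonplanar arrays, the $N$-dependence in Eq. (3) is too weak to establish the analogue of Eq. (7).

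The results concern point atoms at exactly prescribed positions, and the constants have not been optimized. Atomic motion and positioning errors will limit the lifetimes in an experiment.
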